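\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{{\mathcal U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bs}{\backslash}

\begin{document}

\title[nilpotence by counting dimensions]{Nilpotence in group cohomology by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~Kuhn bounded the topological nilpotence degree of the mod $p$ cohomology of a compact Lie group, from above and below, using an invariant $e$ of centralizers. He also showed that $e$ is monotone on finite $p$--groups. We give short proofs of both theorems. The bounds come from a dimension count in a homogeneous space, and need no local cohomology, regularity theorem, or $T$--functor. Monotonicity comes from counting the roots of a polynomial in one variable.
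\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a compact Lie group, possibly finite. All cohomology has coefficients in $\F_p$. Henn, Lannes, and Schwartz \cite{hls} found that nilpotence in the ring $H^*(BG)$ is governed by a number which depends only on the action of the Steenrod algebra. Call a module $W$ over that algebra a \emph{$d$--fold suspension} if $\Sigma^{-d}W$ is unstable.

\begin{defn}
$d^{\U}(G)$ is the largest $d$ for which some nonzero submodule of $H^*(BG)$ is a $d$--fold suspension.
\end{defn}

Kuhn's paper \cite{kuhn} has two central theorems about this number, one for all compact Lie groups and one for finite $p$--groups. We reprove both in full.

\subsection{The bounds for compact Lie groups}

\begin{notation}
The letter $E$ stands for an elementary abelian $p$--group, and $r(G)$ for the largest rank of such a subgroup of $G$. The largest central one is $C(G)$, of rank $c(G)$. If $C(G)$ contains all elements of order $p$, then $G$ is \emph{$p$--central}. Cohomology classes are homogeneous, and $A^+$ is the positive degree part of a graded algebra $A$.
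\end{notation}

\begin{defn}[\cite{k5}]
$e(G)$ is the top degree of the finite dimensional algebra $H^*(BC(G))\otimes_{H^*(BG)}\F_p$.
\end{defn}

\begin{thm}[{\cite[Thm.~1.5]{kuhn}}]\label{main}
For every compact Lie group $G$,
\[
\max_{\substack{E\le G\\ r(E)=r(G)}}\{e(C_G(E))-\dim C_G(E)\}\le d^{\U}(G)\le \max_{E\le G}\{e(C_G(E))-\dim C_G(E)\}.
\]
\end{thm}

The proof, in \S\ref{lie}, also recovers two refinements implicit in \cite{kuhn}. On the left one may use all maximal $E$. On the right one may subtract $1$ from each term for which $C_G(E)$ is not $p$--central.

\subsection{The bound for finite $p$--groups}

The first inequalities in the next two statements are Theorems 1.6 and 1.7 of \cite{kuhn}. The additions come from the same proof.

\begin{thm}\label{mono}
If $P$ is a finite $p$--group and $Q\le P$, then $e(Q)\le e(P)$. Also $e(Q)+c(Q)\le e(P)+c(P)$.
\end{thm}

\begin{cor}\label{pgroup}
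A finite $p$--group $P$ satisfies $d^{\U}(P)\le e(P)$, with equality exactly when $P$ is $p$--central.
\end{cor}

In \S\ref{pgroups} these are reduced to one lemma, which is proved in \S\ref{inv}.

\subsection{Earlier work}

Kuhn's proof of Theorem~\ref{main} uses Lannes' $T$--functor, the structure theory of central essential cohomology from \cite{k5}, Symonds' regularity theorem \cite{symonds}, and the Benson--Greenlees spectral sequence. Later treatments of such upper bounds, by Totaro \cite{totaro} and Heard \cite{heard}, also pass through central essential cohomology and regularity. From this approach we keep only the reduction to classes that vanish on smaller centralizers.

We work instead with Quillen's action of a $p$--torus on $U/G$, for $U$ unitary \cite{quillen}, and with Duflot's Euler class argument \cite{duflot}, which is short and is reproved below. These tools underlie the bound $d^{\U}(G)\le n^2$ for $G\le U(n)$ in \cite{hls}, as well as Symonds' theorem. Cameron \cite{cameron} used them, with $U$ a product of unitary groups as here, to reprove results on depth and detection. What we add is Proposition~\ref{key}, which locates $e(G)$ in this geometry and leads directly to both bounds. Our use of a transfer for the lower bound is akin to an argument of Benson quoted in \cite[\S2.8]{kuhn}.

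Kuhn proves Theorem~\ref{mono} from the Campbell--Hughes generators for vector invariants of $\Z/p$ and a study of filtered $\Z/p$--modules. We keep his reduction to index $p$, and Lemma~\ref{gain} is a dual form of the gain of a $p$th power that he found in \cite[\S4]{kuhn}. Its proof here, and the count that follows it, replace that section.

Besides textbook material, we quote three classical facts, each stated where it is used: the surjectivity in \S\ref{bundle}, the Becker--Gottlieb formula in \S\ref{lower}, and the form of certain Hopf algebras in \S\ref{formula}.

\section{The general bounds revisited}\label{lie}

We embed $H^*(BG)$ in an algebra $H^*(BC(G))\otimes D$, where $D$ is the equivariant cohomology of a manifold of dimension $\ell-\dim G$. The proof then runs as follows.
\begin{itemize}
\item Suspensions are measured by degree in $D$ (Lemma~\ref{susp}).
\item Some class in $D$ of degree at least $\ell-e(G)$ kills no nonzero element of $H^*(BG)$ (Proposition~\ref{key}).
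\item Multiplying by this class and comparing with the dimension of the manifold gives the upper bound (\S\ref{upper}).
\item Poincar\'e duality and a transfer give the lower bound (\S\ref{lower}).
\end{itemize}
The first three subsections contain standard material.

\subsection{Suspensions}

Let $x_1,\dots,x_r$ be a basis of $H^1(BE)$. The \emph{polynomial part} of $H^*(BE)$ is the whole ring $\F_2[x_1,\dots,x_r]$ if $p=2$. If $p$ is odd, it is the second factor of $\Lambda(x_1,\dots,x_r)\otimes\F_p[y_1,\dots,y_r]$, where $y_j=\beta x_j$.

\begin{lem}\label{susp}
Let $H=H^*(BE)$, let $D$ be an unstable module, and let $W\subseteq H\otimes D$ be a submodule.

\noindent{\bf (a)} If $W$ is a $d$--fold suspension, then $W\subseteq H\otimes D^{\ge d}$.

\noindent{\bf (b)} If $D$ is finite and $W\subseteq H\otimes D^{\ge d}$, then each nonzero quotient of $W$ contains a nonzero $j$--fold suspension with $j\ge d$.
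\end{lem}

\begin{proof}
Being a $j$--fold suspension passes to submodules and quotients. Put $W_j=W\cap(H\otimes D^{\ge j})$, so that $W_j/W_{j+1}$ embeds in a sum of copies of $\Sigma^jH$. For (b), take the image of the last $W_j$ whose image is nonzero.

For (a), it is enough to know that $H$ contains no nonzero suspension, as then $W_j=W_{j+1}$ for $j<d$. Every nonzero submodule of $H$ contains some $f\ne0$ in the polynomial part. Indeed, for $p$ odd the Milnor operations $Q_i=\sum_j y_j^{p^i}\partial/\partial x_j$, $0\le i<r$, lower exterior degree, and their common kernel is the polynomial part because $\det(y_j^{p^i})\ne0$. The top Steenrod power of $f$ is $f^p\neq0$, whereas in a suspension it would vanish.
\end{proof}

\subsection{Actions of elementary abelian groups}

Let $S$ be an elementary abelian $p$--group. If $E\le S$ acts trivially on an $S$--space $Y$, a complement to $E$ gives an isomorphism of unstable algebras, natural in $Y$,
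\begin{equation}\label{split}
H^*_S(Y)=H^*(BE)\otimes H^*_{S/E}(Y).
\end{equation}

Consider a real representation of $E$ without nonzero fixed vectors. For $p$ odd, it acquires a natural complex structure once we choose one from each conjugate pair of nontrivial characters of $E$. For any $p$, its Euler class is a product of nonzero linear forms in the polynomial part, and so is not a zero divisor in $H^*(BE)$.

\begin{lem}[Duflot \cite{duflot}]\label{duflot}
Let $M$ be a smooth $S$--manifold.

\noindent{\bf (a)} If $i:Y\ra M$ is the inclusion of an $S$--invariant union of components of $M^E$, then $i^*i_!:H^*_S(Y)\ra H^*_S(Y)$ is injective.

\noindent{\bf (b)} Suppose $C\le S$ acts trivially, and let $M_0$ be the open set of points with stabilizer $C$. A class in $H^*_S(M)$ is zero if it vanishes on $M_0$ and on $M^E$ for all $E\supsetneq C$.
\end{lem}

\begin{proof}
(a) By the preceding remarks the normal bundle is equivariantly $\F_p$--oriented. So the Gysin map $i_!$ exists, and $i^*i_!$ is multiplication by the Euler class. On each component of the Borel construction, \eqref{split} writes this class as $\epsilon\otimes1$ plus terms of positive degree in the second factor. Here $\epsilon$, the Euler class of a fiber, is not a zero divisor. Injectivity follows by considering terms of lowest degree in the second factor.

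(b) List the subgroups containing $C$ as $C=E_0,E_1,\dots$, in order of size. The points with stabilizer among $E_0,\dots,E_k$ form an open set $M_k$, and $M_k-M_{k-1}=M_k^{E_k}$. If our class vanishes on $M_{k-1}$, its restriction to $M_k$ is $i_!y$ for some $y\in H^*_S(M_k^{E_k})$. By hypothesis $i^*i_!y=0$, so $y=0$. Now induct on $k$.
\end{proof}

\subsection{Quillen's bundle}\label{bundle}

Suppose $G\le U$, where $U\le U(n)$ is the product of unitary groups given by a partition of the coordinates. Let $S\simeq(\Z/p)^n$ be the group of diagonal matrices $s$ with $s^p=1$, and let $S\times G$ act on $U$ by $(s,g)a=sag^{-1}$. Put
\begin{gather*}
\ell=\dim U,\qquad M=U/G,\qquad F=S\bs U,\\
B=H^*(BG),\qquad R=H^*_{S\times G}(U)=H^*_S(M)=H^*_G(F).
\end{gather*}
The closed connected $\ell$--manifold $F$ has a $U$--invariant orientation. So the bundle $\pi:F\times_GEG\ra BG$ has a $B$--linear integration map $\pi_!:R\ra B$. Restriction to the fiber, $\phi:R\ra H^*(F)$, is onto, because $H^*(BS)\ra H^*(F)$ is onto \cite[\S6]{quillen}.

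\begin{lem}\label{quillen}
{\bf (a)} Any lift of a basis of $H^*(F)$ is a $B$--basis of $R$. In particular, $B\subseteq R$ and $\ker\phi=B^+R$.

\noindent{\bf (b)} For each nonzero $z\in R$ there is $r\in R$ with $\pi_!(zr)\ne0$.

\noindent{\bf (c)} For $E\le S$, the components of $M^E$ are the orbits of $L=C_U(E)$ on it. If $N$ is the component of $gG$, then $B\ra H^*_S(N)$ factors through restriction to $C_G(g^{-1}Eg)$.
\end{lem}

\begin{proof}
Part (a) is the Leray--Hirsch theorem. The pairing $\pi_!(zr)$ on the free module $R$ reduces modulo $B^+$ to the Poincar\'e pairing of $F$. It is therefore perfect, which gives (b).

For (c), the surjection $\mathfrak u\ra T_{gG}M$ remains onto on $E$--fixed vectors, so the orbits of $L$ are open in $M^E$. They are compact and connected, since $L$ is again a product of unitary groups. Finally, $B=H^*_U(M)\ra H^*_S(N)$ factors through $H^*_L(N)$, and the stabilizer of $gG$ in $L$ is $gC_G(g^{-1}Eg)g^{-1}$.
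\end{proof}

\subsection{The geometric meaning of $e(G)$}\label{meaning}

Let $C=C(G)$ and $e=e(G)$. Call the embedding $G\le U$ \emph{adapted} if $C$ is central in $U$; then $C\le S$. To obtain one, embed $G$ in $U(n)$ with $C$ diagonal, and let $U$ be the centralizer of $C$. For an adapted embedding, $C$ acts trivially on $M$, and \eqref{split} reads
\[
R=H\otimes D,\qquad\text{where } H=H^*(BC)\text{ and } D=H^*_{S/C}(M).
\]
Let $I$ be the kernel of the restriction $B\ra H$. Let $\bar H=H/B^+H$, which has top degree $e$.

The subgroup $S\times C$ of $S\times G$ is the product of $S$ with $\Delta=\{(c,c)\mid c\in C\}$, and $\Delta$ acts trivially on $U$. Restriction to this subgroup is a ring map
\[
\rho:R=H^*_G(F)\ra H^*_C(F)=H\otimes H^*(F).
\]
The group $\Delta$ projects isomorphically to $C\le G$ and to $C\le S$, and trivially to $S/C$. Hence, for $b\in B$, $h\in H$, and $u\in D$,
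\begin{equation}\label{rho}
\rho(b)=b|_C\otimes1,\qquad \rho(h)\in h\otimes1+H\otimes H^+(F),\qquad \rho(u)=1\otimes\phi(u).
\end{equation}
Following $\rho$ by the augmentation of $H^*(F)$, we see that
\begin{equation}\label{aug}
\text{the projection } R\ra R/D^+R=H \text{ sends } b\in B \text{ to } b|_C.
\end{equation}

\begin{prop}\label{key}
{\bf (a)} Some $u\in D$ of degree at least $\ell-e$ has $\phi(u)\ne0$.

\noindent{\bf (b)} Every $u\in D$ of degree greater than $\ell-e$ lies in $IR$.
\end{prop}

\begin{proof}
(a) By \eqref{aug},
\[
H^*(F)\otimes_D\F_p=R/(B^+R+D^+R)=\bar H.
\]
So $H^*(F)$ is generated over $D$ in degrees at most $e$. As $H^\ell(F)\ne0$, the claim follows.

(b) Choose $h\in H$ of degree $e$ with nonzero image $\bar h\in\bar H$. As $|hu|>\ell$, we have $hu\in\ker\phi=B^+R$. Thus $\rho(hu)$ maps to zero in $\bar H\otimes H^*(F)$. By \eqref{rho}, its component in $\bar H^e\otimes H^*(F)$ is $\bar h\otimes\phi(u)$. So $\phi(u)=0$, and hence $\rho(u)=0$.

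Now write $u=\sum b_ir_i$, where the $r_i$ lift a basis of $H^*(F)$. The $\rho(r_i)$ form an $H$--basis of $H^*_C(F)$, again by Leray--Hirsch. Therefore each $b_i$ lies in $I$.
\end{proof}

\subsection{The upper bound}\label{upper}

\begin{prop}\label{cess}
Let $x\ne0$ lie in a submodule of $H^*(BG)$ which is a $d$--fold suspension. Suppose $x$ vanishes on $C_G(E)$ whenever $C(G)\subsetneq E\le G$. Then $d\le e(G)-\dim G$, and equality forces $G$ to be $p$--central.
\end{prop}

\begin{proof}
Take an adapted embedding, and $u$ as in Proposition~\ref{key}(a). Then $u$ belongs to a $B$--basis of $R$, so $xu\ne0$. By Lemma~\ref{susp}(a),
\[
xu\in H\otimes D^{\ge d+\ell-e}.
\]
By Lemma~\ref{quillen}(c), $xu$ vanishes on $M^E$ whenever $C\subsetneq E\le S$. So Lemma~\ref{duflot}(b) shows that it is nonzero in $H^*_S(M_0)=H\otimes H^*(M_0/S)$. But $M_0/S$ is a manifold of dimension $\ell-\dim G$, and so
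\[
d+\ell-e\le\ell-\dim G.
\]

If $G$ is not $p$--central, it contains some $E\supsetneq C$, and this is conjugate in $U$ to a subgroup of $S$. Thus $M_0\ne M$. As $M$ is connected, $M_0/S$ has no compact component. Its top cohomology vanishes, and the inequality is strict.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $x\ne0$ lie in a $d$--fold suspension in $H^*(BG)$. Choose $E$ of largest rank such that $x$ is nonzero on $K=C_G(E)$; the trivial group is a candidate. If $E\subsetneq E'\le K$ with $E'$ elementary abelian, then $x$ vanishes on $C_G(E')=C_K(E')$. In particular $C(K)=E$, and Proposition~\ref{cess}, applied to $x|_K$, gives $d\le e(K)-\dim K$.
\end{proof}

\begin{rem}
The suspension hypothesis served only to place $x$ in $H\otimes D^{\ge d}$. Multiplication by $\Delta$ gives a coaction of $H$ on $R$, which extends the usual one on $B$ and has primitives $D$. So a nonzero primitive class vanishing on all proper centralizers $C_G(E)$ has degree at most $e(G)-\dim G$. This gives \cite[Prop.~2.12]{kuhn}, for which a simpler proof is requested in \cite[Rem.~2.13]{kuhn}.
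\end{rem}

\subsection{The lower bound}\label{lower}

\begin{prop}\label{central}
Let $G$ be $p$--central, with an adapted embedding. Then $D$ is a Poincar\'e duality algebra of dimension $m=\ell-\dim G$. If $\omega$ is its top class, then
\[
\pi_!(\omega R)\subseteq B\cap(H\otimes D^{\ge e-\dim G}).
\]
\end{prop}

\begin{proof}
Every stabilizer $S\cap gGg^{-1}$ equals $C$. So $D$ is the cohomology of the closed connected $m$--manifold $M/S$.

For $p$ odd we must check orientability. Let $T$ be a maximal torus of $G$. Its elements of order $p$ are central, so $N_G(T)$ acts on $\pi_1(T)$ by matrices congruent to the identity mod $p$. These have determinant $1$. The Weyl group thus contains no reflection, so $T$ is the identity component and $G=N_G(T)$ preserves the orientation of its Lie algebra. Hence $M$ is orientable. So is $M/S$, since $S$ acts through the connected group $U$.

Now let $x\in\pi_!(\omega R)$. By \eqref{aug}, $I\omega=0$, and so $Ix=0$. By Proposition~\ref{key}(b), $xD^{>\ell-e}=0$. Duality in $D$ shows that the component of $x$ in $H\otimes D^j$ vanishes whenever $m-j>\ell-e$, that is, whenever $j<e-\dim G$.
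\end{proof}

We need the following form of the transfer \cite[\S4]{bg}. Let $K\le G$ be closed, and suppose the representation $\mathfrak g/\mathfrak k$ of $K$ is $\F_p$--oriented, with Euler class $\chi\in H^*(BK)$. Let $f:BK\ra BG$ be the projection. Then
\[
\tau:H^*(BK)\ra H^*(BG),\qquad \tau(x)=f_!(\chi x),
\]
is induced, over each finite skeleton of $BG$, by a stable map. So $\tau$ commutes with Steenrod operations. For finite groups it is the ordinary transfer.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $E$ be any maximal elementary abelian $p$--subgroup of $G$. Then $K=C_G(E)$ is $p$--central, with $C(K)=E$. Embed $G$ in $U=U(n)$ with $E\le S$, and let $L=C_U(E)$. The embedding $K=G\cap L\le L$ is adapted; let $H$, $D$, and $\omega$ refer to it. Put
\[
W=H^*(BK)\cap(H\otimes D^{\ge e(K)-\dim K}).
\]
As $E$ fixes no nonzero vector of $\mathfrak g/\mathfrak k$, the map $\tau$ is defined and $\chi|_E\ne0$. By Lemma~\ref{susp}(b), it suffices to show that $\tau(W)\ne0$.

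By Lemma~\ref{quillen}(c), $i:L/K\ra U/G$ is the inclusion of a component of $(U/G)^E$. It is the quotient by $G$ of the embedding $L\times_KG\ra U$. Dividing by $S$ instead gives the top row of a square of equivariantly $\F_p$--oriented closed $G$--manifolds
\[
\xymatrix{
(S\bs L)\times_KG \ar[r]\ar[d] & S\bs U\ar[d]\\
K\bs G\ar[r] & \mathrm{pt}.}
\]
On Borel constructions the vertical maps become the bundles $\pi^K$ and $\pi^G$ of \S\ref{bundle}, and the bottom map becomes $f$. Gysin maps are functorial, so $\pi^G_!i_!=\pm f_!\pi^K_!$.

By \eqref{aug}, $\chi\omega=\chi|_E\otimes\omega\ne0$. Thus $i_!(\chi\omega)\ne0$, by Lemma~\ref{duflot}(a). Lemma~\ref{quillen}(b) provides $r\in H^*_S(U/G)$ with
\[
0\ne\pi^G_!\bigl(i_!(\chi\omega)\,r\bigr)=\pm f_!\pi^K_!(\chi\,\omega\,i^*r)=\pm\tau\bigl(\pi^K_!(\omega\,i^*r)\bigr).
\]
Since $\pi^K_!(\omega\,i^*r)\in W$ by Proposition~\ref{central}, we are done.
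\end{proof}

\section{Results for finite $p$--groups}\label{pgroups}

We first deduce Corollary~\ref{pgroup}. We then express $e(P)$ through restrictions to subgroups of order $p$, and reduce Theorem~\ref{mono} to a statement about one such subgroup.

\subsection{Proof of Corollary~\ref{pgroup} assuming Theorem~\ref{mono}}

If $P$ is $p$--central, the two bounds of Theorem~\ref{main} both equal $e(P)$. Otherwise, let $K$ be the centralizer chosen in \S\ref{upper} for $d=d^{\U}(P)$. If $K=P$, then $d<e(P)$ by Proposition~\ref{cess}. If $K\ne P$, then $c(K)>c(P)$, and Theorem~\ref{mono} gives $d\le e(K)<e(P)$. \qed

\subsection{A formula for $e(P)$}\label{formula}

The image of $H^*(BP)$ in $H^*(BC(P))$ is a sub-Hopf algebra, whose form is classical \cite[Rem.~1.3]{bh}; see also \cite[\S2.5]{k5}. For some basis $x_1,\dots,x_c$ of $H^1(BC(P))$ and some powers $q_i$ of $p$, it is $A_1\otimes\dots\otimes A_c$, where
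\[
A_i=\begin{cases}
\F_2[x_i^{q_i}] & \text{if } p=2,\\
\F_p[y_i^{q_i}], \text{ or } \Lambda(x_i)\otimes\F_p[y_i] \text{ with } q_i=1, & \text{if $p$ is odd}.
\end{cases}
\]
If $a_i$ is the least positive degree occurring in $A_i$, then $e(P)=\sum(a_i-1)$.

\begin{defn}
Write $C(P)$ additively. For $0\neq v\in C(P)$, let $a_P(v)$ be the least positive degree in which $H^*(BP)\ra H^*(B\langle v\rangle)$ is nonzero. Put $a_P(0)=\infty$, and let $V_n(P)=\{v\in C(P)\mid a_P(v)\ge n\}$.
\end{defn}

The description above gives $a_P(v)=\min\{a_i\mid x_i(v)\ne0\}$. So $V_n(P)$ is a subspace, whose dimension is the number of $i$ with $a_i\ge n$. Thus
\begin{equation}\label{sum}
e(P)+c(P)=\sum_{n\ge1}\dim V_n(P).
\end{equation}

\subsection{Reduction of Theorem~\ref{mono} to one element}

By induction we may take $Q$ to be normal of index $p$. If $C(P)\not\le Q$, then $P\simeq Q\times\Z/p$, so that $e(P)=e(Q)$ and $c(P)=c(Q)+1$. We therefore assume $C(P)\le Q$.

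A generator $\sigma$ of $P/Q$ acts on $V=C(Q)$. Put
\[
\theta=\sigma-1,\qquad Z=\ker\theta=C(P),\qquad Y=Z\cap\theta V.
\]
For $z\in Z$ we have $a_P(z)\ge a_Q(z)$, since restriction factors through $Q$. On $Y$ more is true.

\begin{lem}\label{gain}
If $z\in Y$, then $a_P(z)\ge p\,a_Q(z)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{mono} assuming the lemma]
Write $V_n=V_n(Q)$, and put $\zeta_n=\dim(Z\cap V_n)$ and $\eta_n=\dim(Y\cap V_n)$. Since $V_n$ is $\sigma$--invariant and $\theta^p=0$,
\[
\dim V_n=\sum_{i=0}^{p-1}\dim(Z\cap\theta^iV_n)\le\zeta_n+(p-1)\eta_n.
\]
On the other hand, $V_n(P)$ contains both $Z\cap V_n$ and $Y\cap V_{\lceil n/p\rceil}$. These meet in $Y\cap V_n$, so
\[
\dim V_n(P)\ge\zeta_n+\eta_{\lceil n/p\rceil}-\eta_n.
\]
The two right hand sides have the same sum over $n\ge1$. By \eqref{sum}, $e(Q)+c(Q)\le e(P)+c(P)$. As $Z\subseteq V$, we have $c(P)\le c(Q)$, and so $e(Q)\le e(P)$.
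\end{proof}

\section{Invariant theory in one variable}\label{inv}

Modulo nilpotents, $H^*(BV)$ is the ring of polynomial functions on $V\otimes\bar\F_p$ with coefficients in $\F_p$. Linear forms have cohomological degree $\kappa$, where $\kappa=1$ if $p=2$ and $\kappa=2$ otherwise.

\begin{proof}[Proof of Lemma~\ref{gain}]
Let $z=\theta v\ne0$. This is a commutator in $P$, so $a_P(z)>1$. By \S\ref{formula}, some class in $H^*(BP)$ of degree $a_P(z)$ is then not nilpotent on $\langle z\rangle$. Its restriction to $V$ defines a $\sigma$--invariant homogeneous polynomial function $f$, of degree $N=a_P(z)/\kappa$, with $f(z)\ne0$. Consider
\[
g(s)=f(v+sz)\in\F_p[s].
\]
This has degree $N>0$. As $\sigma(v+sz)=v+(s+1)z$, we have $g(s+1)=g(s)$. So $g$ has at least $p$ distinct roots in $\bar\F_p$.

Now let $x_i$, $q_i$, $a_i$ be as in \S\ref{formula} for the group $Q$, and put $q=\min\{q_i\mid x_i(z)\ne0\}$. Since $a_i\le\kappa q_i$, we have $a_Q(z)\le\kappa q$. As $f$ comes from $H^*(BQ)$, it is a polynomial in the functions $w\mapsto x_i(w)^{q_i}$. At $w=v+sz$ these take the values $x_i(v)+x_i(z)s^{q_i}$. So $g$ is a polynomial in $s^q$, and each of its roots has multiplicity at least $q$.

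Therefore $N\ge pq$, and $a_P(z)=\kappa N\ge p\kappa q\ge p\,a_Q(z)$.
\end{proof}

\end{document}
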